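\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[An integral test for uniqueness of blow-up solutions]
{A sharp integral test for uniqueness of boundary blow-up solutions in equations of Bieberbach--Rademacher type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem $-\Delta u=au-b(x)f(u)$ in $\Omega$, $u|_{\partial\Omega}=\infty$, when $b$ is only known to lie between two arbitrary nondecreasing functions of the distance $d$ to $\partial\Omega$. For a class of nonlinearities containing $\exp(u)-1$, $\sinh(u)$, $\exp(\exp(u))-e$ and even those growing like $u^{\log\log u}$, we find an integral condition which is \emph{necessary and sufficient} for uniqueness to hold for all such $b$. For $f(u)=\exp(u)-1$ and bounded weights $b\geq k(d)$, it reads $\int_0 dt/(t|\log(tk(t))|)=\infty$. When it fails, some weight in the class admits infinitely many solutions. We also obtain the blow-up rate for every rapidly varying $f$ and every weight comparable to a nondecreasing function of $d$. No regular variation is assumed.
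\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\mathbb R^N$, $N\geq3$, with smooth boundary, and $d(x)={\rm dist}\,(x,\partial\Omega)$. Our subject is the equation
\begin{equation}\tag{$P$}
-\Delta u=au-b(x)f(u)\quad\text{in }\Omega,
\end{equation}
where $a\in\mathbb R$ and $f\in C^1[0,\infty)$ satisfies
\begin{equation}\tag{$A_1$}
f\geq0\ \text{ and }\ g(s):=f(s)/s\ \text{ is increasing on }(0,\infty).
\end{equation}
A \emph{large solution} is a nonnegative solution such that $u(x)\to\infty$ as $d(x)\to0$.

By a \emph{weight} we mean a function $0\le b\in C(\overline\Omega)$ for which the (possibly empty) set $\Omega_0={\rm int}\,\{b=0\}$ is connected and has the exterior cone property, $\overline\Omega_0\subset\Omega$, and $b>0$ in $\Omega\setminus\overline\Omega_0$. We write $\lambda_{\infty,1}$ for the first Dirichlet eigenvalue of $-\Delta$ in $\Omega_0$, with $\lambda_{\infty,1}=\infty$ if $\Omega_0=\emptyset$.

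Large solutions first appeared in the work of Bieberbach \cite{bi} and Rademacher \cite{rad} on $\Delta u=e^u$. Their existence is governed by the condition of Keller \cite{ke} and Osserman \cite{os},
\begin{equation}\tag{$A_0$}
\int_1^\infty\Big(\int_0^tf(s)\,ds\Big)^{-1/2}dt<\infty .
\end{equation}
If $(A_0)$ and $(A_1)$ hold and the weight is H\"older continuous on $\overline\Omega$, then $(P)$ has a large solution exactly when $a<\lambda_{\infty,1}$ \cite[Theorem~1.1]{ccm}.

Uniqueness is more delicate; see \cite{bm,cdg,kim,mv} for $b\equiv1$. When $b$ vanishes on $\partial\Omega$, the usual method is to prove that all large solutions blow up at the same rate. For powers and regularly varying $f$, this is done in \cite{cd,cr,lg}. C\^{\i}rstea and R\u adulescu \cite{tams} treated nonlinearities of exponential type. Their main theorem gives uniqueness and the blow-up rate if $(A_1)$ holds and
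\begin{equation}\label{old}
f\circ\mathfrak L\ \text{ is regularly varying of positive index},\qquad b(x)\sim\mathfrak K^2(d(x)).
\end{equation}
Here $\mathfrak L(\infty)=\infty$, $\mathfrak L'$ is normalised regularly varying of index $-1$, and $\mathfrak K$ is nondecreasing and normalised regularly varying at $0$. C\^{\i}rstea \cite{c04,c07} studied rapidly varying $f$ through extreme value theory, and reached weights as flat as $\exp(-d^{-q})$. Further asymptotic results can be found in \cite{zh}.

Two methods avoid the exact rate. For convex $f$, it suffices to know that any two large solutions are comparable (Marcus and V\'eron \cite{mv}). If $a=0$ and $b$ decreases along a fixed outward direction near each boundary point, one may compare a solution with its translates (L\'opez-G\'omez, Maire and V\'eron \cite{lmv}). We also mention Shishkov \cite{sh}, who considers one-sided bounds on $b$ for $f(u)=u^p$, and Kraus and Roth \cite{kr}, who relate the planar equation $\Delta u=|h|^2e^{2u}$, with $h$ holomorphic, to inner functions.

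Our purpose is to decide how much must be known about the size of $b$ in order to guarantee uniqueness. We assume only that
\begin{equation}\tag{$B$}
C_0^{-1}k_1(d(x))\le b(x)\le C_0\,k_2(d(x))\quad\text{near }\partial\Omega,\ \text{ for some }C_0\geq1,
\end{equation}
with nondecreasing $k_1\le k_2$. Such a weight may oscillate in every direction, and the a priori upper and lower bounds for large solutions need not be comparable. We determine the pairs $(k_1,k_2)$ for which $(B)$ implies uniqueness.

\section{Framework and main result}

We use the following growth conditions:
\begin{gather}
\liminf_{s\to\infty}g(\lambda s)/g(s)>1\quad\text{for every }\lambda>1;\tag{$A_2$}\\
\text{there is }\Lambda>1\text{ such that }f(\Lambda s)\geq f(s)\log s\ \text{ for large }s.\tag{$A_3$}
\end{gather}
Condition $(A_2)$ holds if $f$ is regularly varying of index greater than $1$. It also holds if $f$ is \emph{rapidly varying}, that is, $f(\lambda s)/f(s)\to\infty$ as $s\to\infty$ for every $\lambda>1$.

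\begin{definition}
Let $\cK$ be the set of continuous nondecreasing functions $k:(0,\infty)\to(0,\infty)$. We call $k\in\cK$ \emph{doubling} if $k(2t)\le Ck(t)$ for small $t$. A \emph{profile} of $k\in\cK$ is a positive decreasing solution, on some interval $(0,\delta]$, of
\[y''=k(t)f(y),\qquad y(0^+)=\infty .\]
For small $t$ we set $\Psi_k(t)=g^{-1}\big(1/(t^2k(t))\big)$.
\end{definition}

Given $k_1\le k_2$ in $\cK$, let $M$ be a profile of $k_1$ and $m$ a profile of $k_2$. Define
\begin{equation}\label{test}
\gamma(t)=\sup_{0<s<t}\frac{t-s}{M(s)},\qquad \cI=\int_0\gamma(t)\,m''(t)\,dt,
\end{equation}
where $\int_0$ is taken over a small interval $(0,\delta)$. We shall see that profiles exist and that the convergence of $\cI$ does not depend on their choice. Our main result is the following.

\begin{theorem}\label{main}
Assume $(A_1)$ and $(A_2)$, and let $k_1\le k_2$ belong to $\cK$.
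\begin{itemize}
\item[(i)] If $\cI=\infty$, then $(P)$ has a unique large solution $u_a$ for every weight satisfying $(B)$ and every $a<\lambda_{\infty,1}$.
\item[(ii)] If $\cI<\infty$ and $(A_3)$ holds, then there is a weight with $k_1(d)\le b\le k_2(d)$ in $\Omega$ such that $(P)$ has infinitely many large solutions for every $a\in\mathbb R$.
\item[(iii)] If $m\sim M$ at $0$, for instance if $k_1=k_2$, then $\cI=\infty$. If in addition $f$ is rapidly varying, then
\[u_a(x)\sim m(d(x))\quad\text{as }d(x)\to0,\]
and $m\sim\Psi_{k_2}$ whenever $k_2$ is doubling.
\end{itemize}
\end{theorem}

\begin{remark}
Under (\ref{old}), $f$ is rapidly varying and $\mathfrak K^2$ is doubling. Hence the case $k_1=k_2=\mathfrak K^2$ recovers the main theorem of \cite{tams}, with the rate in the simpler form $u_a\sim g^{-1}(1/(d^2b))$. The principal novelty lies in (i) and (ii) when $M/m$ is unbounded.
\end{remark}

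For doubling $k_2$, the test can be read directly from the data.

\begin{cor}\label{expl}
Assume $(A_1)$ and $(A_2)$.
\begin{itemize}
\item[(a)] If $k_2$ is doubling, then $\cI=\infty$ if and only if $\int_0|d\Psi_{k_2}|/\Psi_{k_1}=\infty$.
\item[(b)] Let $\log f(s)\sim\rho s$ with $\rho>0$, and let $k\in\cK$. Then $(P)$ has a unique large solution for all weights with $b\geq k(d)$ near $\partial\Omega$ and all $a<\lambda_{\infty,1}$ if and only if
\begin{equation}\label{exptest}
\int_0\frac{dt}{t\,|\log(tk(t))|}=\infty .
\end{equation}
This remains true if only Lipschitz weights on $\overline\Omega$ are allowed.
\end{itemize}
\end{cor}

\begin{example}
Let $f(u)$ be $e^u-1$, $\sinh u$, $\cosh u-1$ or $e^u\log(1+u)$, and let $\beta\geq0$. The bound $b\geq d^{(\log\log(1/d))^\beta}$ near $\partial\Omega$ forces uniqueness precisely when $\beta\le1$.

Next, let $f((\log_ns)^\alpha)$ be regularly varying of positive index, as in \cite{tams}, where $\alpha>0$ and $\log_n$ is the $n$th iterate of $\log$. Then $g^{-1}(s)\sim c(\log_ns)^\alpha$, with $c=1$ if $n\geq2$. Thus any bound $b\geq d^\theta$ near $\partial\Omega$ gives uniqueness. For $n\geq2$, it also gives $u_a\sim(\log_n(1/d))^\alpha$.
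\end{example}

One might expect (ii) to hold for all rapidly varying $f$. This is false. Suppose that $(A_1)$ holds and
\begin{equation}\label{slow}
f(s)=s^{(\log\log s)^\beta}\quad\text{for large }s,\qquad\beta>0.
\end{equation}
Then $f$ is rapidly varying, and $(A_3)$ holds if and only if $\beta\geq1$. On this scale, $(A_3)$ is exactly what is needed.

\begin{prop}\label{opt}
Let $f$ be as in {\rm(\ref{slow})} with $\beta<1$. There is $k_1\le k_2\equiv1$ in $\cK$ such that $\cI<\infty$, and yet $(P)$ has a unique large solution for every weight satisfying $(B)$ and every $a<\lambda_{\infty,1}$.
\end{prop}

We do not determine the exact threshold when $(A_3)$ fails, in particular for powers. In that range, only the sufficiency of $\cI=\infty$ is proved.

The proof of (i) is a linear argument on the set where two solutions differ by a fixed factor. The function $\gamma$ enters as in the maximal inequality for martingales of Blackwell and Dubins \cite{bd}. For (ii), we take $b=k_1(d)$ except on many tiny balls lying in thin layers parallel to $\partial\Omega$. These balls act like the holes in the homogenisation theory of Cioranescu and Murat \cite{cm}. No result of either paper is used.

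\section{Auxiliary results}

From now on $(A_1)$ and $(A_2)$ are assumed. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cX\le Y\le CX$. Iterating $(A_2)$, we find $\nu>0$ such that
\begin{equation}\label{pow}
g(\lambda s)\geq c\lambda^\nu g(s)\qquad(\lambda,s\geq1).
\end{equation}
Hence $(A_0)$ holds and $g^{-1}(2s)\le Cg^{-1}(s)$ for large $s$. If $f$ is rapidly varying, then $g^{-1}(2s)\sim g^{-1}(s)$.

Put $L=\Delta+a$. Solutions belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and large solutions are positive by the strong maximum principle. Subsolutions and supersolutions are locally Lipschitz and understood in the weak sense. We use freely Kato's inequality, and the existence of a solution between an ordered pair of sub- and supersolutions. The identity
\begin{equation}\label{quot}
{\rm div}\big(v^2\nabla(u/v)\big)=vLu-uLv
\end{equation}
and $(A_1)$ yield the \emph{comparison principle}: if $u\geq0$ is a subsolution and $v>0$ a supersolution in an open set $D\subset\Omega$, and $\limsup u/v\le1$ at $\partial D$, then $u\le v$.

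Fix $\kappa$ such that $|\Delta d|\le\kappa-1$ near $\partial\Omega$. If $y\geq0$ is nonincreasing and $|a|y\le|y'|$, then near $\partial\Omega$
\begin{equation}\label{rad}
y''-\kappa|y'|\le L[y(d)]\le y''+\kappa|y'| .
\end{equation}
The function $\varphi=1-|a|d^2$ satisfies $\frac12\le\varphi\le1$ and $L\varphi\le0$ near $\partial\Omega$. There, adding $C\varphi$ preserves supersolutions, and $u\mapsto(u-C\varphi)_+$ preserves subsolutions.

\begin{lemma}\label{prof}
Every $k\in\cK$ has a profile. Each profile $y$ satisfies, for small $t,\tau>0$,
\begin{gather}
\tau^2k(t)\,g(y(t+\tau))\le C,\label{ko}\\
\tfrac14\Psi_k(2t)\le y(t)\le C\Psi_k(t/2).\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Let $y$ be a nonincreasing solution of $y''=kf(y)$ on $[t,t+\tau]$ with $s=y(t+\tau)\geq1$. By (\ref{pow}),
\[(y')^2\geq2k(t)\int_s^yf\geq c\,k(t)s^2g(s)\big((y/s)^{2+\nu}-1\big).\]
Separating variables gives (\ref{ko}). The solutions on $(0,1)$ with $y(0)=n$, $y(1)=0$ increase with $n$ and are locally bounded by this estimate. Their limit is a profile near $0$.

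The upper bound in (\ref{two}) follows from (\ref{ko}) on $[t/2,t]$. Suppose that the lower bound fails at $t$, and take $s\in(0,t)$ with $y(s)=4y(t)$. Then $y''\le y(t)/t^2$ on $[s,2t]$, and $|y'|\le y(t)/t$ somewhere in $(t,2t)$. So $|y'|\le3y(t)/t$ on $[s,t]$, which gives $y(s)<4y(t)$, a contradiction.
\end{proof}

\begin{lemma}\label{ex}
Let $b$ be a weight and $a<\lambda_{\infty,1}$. Then $(P)$ has a large solution. Suppose, moreover, that near $\partial\Omega$ we are given a subsolution $u_1\geq0$ and a supersolution $u_2\geq u_1$ which tends to $\infty$ at $\partial\Omega$. Then some large solution satisfies $u_1-C\le u\le u_2+C$ near $\partial\Omega$.
\end{lemma}

\begin{proof}
The function $b_0(x)=\min_{y\in\overline\Omega}(b(y)+|x-y|)\le b$ is Lipschitz and has the same zeros as $b$. By \cite[Theorem~1.1]{ccm}, the equation with weight $b_0$ has a large solution in $\{d>\sigma\}$ for small $\sigma$. As $\sigma\downarrow0$, these decrease to a supersolution $U$ of $(P)$ lying above all nonnegative subsolutions in $\Omega$.

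The solutions with constant weight $\max b$ and boundary value $n$ increase to a subsolution $V\le U$ of $(P)$. It tends to $\infty$ at $\partial\Omega$ and lies below every positive supersolution with this property. Any solution between $V$ and $U$ is large. For the last claim, take $C$ large and use the ordered pair $\max\{V,(u_1-C\varphi)_+\}\le\min\{U,u_2+C\varphi\}$, extended by $V$ and $U$ away from $\partial\Omega$.
\end{proof}

The next proof uses shifted barriers, as in \cite{tams}.

\begin{lemma}\label{apr}
Assume $(B)$, and let $\lambda>1$ satisfy $\liminf_{s\to\infty}g(\lambda s)/g(s)>C_0$. Then every large solution satisfies
\[\liminf_{d\to0}\frac{u}{m(d)}\geq\frac1\lambda,\qquad\limsup_{d\to0}\frac{u}{M(d)}\le\lambda .\]
\end{lemma}

\begin{proof}
For a fixed small $\delta_0$, set
\[M_*(t)=\int_t^{\delta_0}e^{\kappa s}|M'(s)|\,ds,\qquad m_*(t)=\int_t^{\delta_0}e^{-\kappa s}|m'(s)|\,ds.\]
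Then $M_*\sim M$ and $m_*\sim m$, while $M=o(|M'|)$ and $m=o(|m'|)$ by convexity. For $\mu>\lambda$ and small $t$,
\begin{align*}
\mu(M_*''+\kappa|M_*'|)&=\mu e^{\kappa t}k_1f(M)\le C_0^{-1}k_1f(\mu M_*),\\
\mu^{-1}(m_*''-\kappa|m_*'|)&=\mu^{-1}e^{-\kappa t}k_2f(m)\geq C_0k_2f(m_*/\mu).
\end{align*}
Let $\delta$ be small and $0<\sigma<\delta$. By (\ref{rad}) and the monotonicity of $k_1,k_2$, the function $\mu M_*(d-\sigma)$ is a supersolution in $\{\sigma<d<\delta\}$, and $m_*(d+\sigma)/\mu$ is a subsolution in $\{d<\delta\}$. Comparison gives
\[u\le\mu M_*(d-\sigma)+C\varphi,\qquad m_*(d+\sigma)/\mu\le u+C\varphi,\]
with $C$ independent of $\sigma$. Let $\sigma\to0$, then $d\to0$, then $\mu\to\lambda$.
\end{proof}

Such a $\lambda$ always exists by (\ref{pow}). Taking $b=k(d)$ and $C_0=1$, we see that any two profiles of $k$ are asymptotically equivalent.

If $\eta\geq0$ is convex and $\eta(t)=o(t)$, then $\eta(t)=\int_0^t(t-s)\,d\eta'(s)$, and Tonelli's theorem gives
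\begin{equation}\label{dual}
\int_0\eta\,m''\,dt<\infty\iff\int_0m\,d\eta'<\infty .
\end{equation}
This applies to $\gamma$, which is a supremum of the convex functions $(t-s)_+/M(s)$ and satisfies $\gamma(t)\le t/M(t)$. In particular, the convergence of $\cI$ is independent of the profiles chosen.

The remaining two lemmas serve for part (ii). The first selects the layers.

\begin{lemma}\label{disc}
There are $t_j\downarrow0$, $c_j>0$ and integers $1\le n_1<n_2<\cdots$ such that, with $m_j=2^{n_j}$ and $r_j=m_j/c_j$,
\begin{gather}
c_{j+1}\geq2c_j,\qquad \frac{m_j}2\le m(t_j)\le m_j,\qquad\frac{m_{j+1}}{16}\le c_j(t_j-t_{j+1})\le m_{j+1},\label{d1}\\
16\,n_j^2r_j^2\,k_2(t_j)\,g(2m_j)\geq1,\label{d2}\\
\sum_jc_j(t_j-t)_+\le18\,m(t).\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
For large $n$, define $s_n$ by $m(s_n)=2^n$. Let $p_n=2^n/(s_n-s_{n+1})$, the mean of $|m'|$ on $(s_{n+1},s_n)$. Then $p_n\uparrow\infty$. Choose $\tau_n\in(s_{n+1},s_{n-1})$ with $|m'(\tau_n)|=(p_{n-1}+p_n)/2$, and put $\tau_n^*=\max\{\tau_n,s_n\}$. Since $m$ varies by at most $2^{n-1}$ on $[s_n,\tau_n^*]$,
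\begin{equation}\label{shift}
0\le\tau_n^*-s_n\le2^n/(p_{n-1}+p_n).
\end{equation}
Multiplying the equation by $m'$ and integrating over $(s_{n+1},\tau_n)$, we get
\begin{equation}\label{en}
\tfrac12p_n(p_n-p_{n-1})\le m'(s_{n+1})^2-m'(\tau_n)^2\le8\cdot4^nk_2(\tau_n^*)\,g(2^{n+1}).
\end{equation}

Call $n$ \emph{good} if $p_n-p_{n-1}\geq n^{-2}p_n$. As $\prod_{n\geq2}(1-n^{-2})^{-1}=2$, the sequence $p_n$ at most doubles along any run of indices which are not good. So there are infinitely many good indices. Let $n_1$ be one, and let $n_{j+1}$ be the first good $n$ with $p_n\geq2p_{n_j}$. Set $c_j=p_{n_j}$ and $t_j=\tau^*_{n_j}$. Then
\[c_j\le p_n\le4c_j\quad\text{for }n_j\le n<n_{j+1}.\]
The first two claims in (\ref{d1}) are clear, and (\ref{en}) gives (\ref{d2}).

Write $n=n_j$ and $n'=n_{j+1}$. By (\ref{shift}), $c_j(t_j-t_{j+1})\le2^n+\sum_{i=n}^{n'-1}2^i=m_{j+1}$. If $n'\geq n+2$, then $t_j-t_{j+1}\geq s_{n'-2}-s_{n'-1}\geq m_{j+1}/(16c_j)$. If $n'=n+1$, then (\ref{shift}) gives $c_j(t_j-t_{j+1})\geq2^n-2^{n+1}/3=m_{j+1}/6$. This proves (\ref{d1}).

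For $t_{j+1}\le t<t_j$, the sum in (\ref{d3}) is at most $4m_j+2c_j(t_j-t)$, by (\ref{d1}). Since $|m'|\geq c_j$ on $(0,s_{n+1})$, we have $c_j(t_j-t)\le2m_j+m(t)$. As $m_j\le2m(t)$, (\ref{d3}) follows.
\end{proof}

The second lemma concentrates a uniform density on small balls.

\begin{lemma}\label{corr}
There are $\eps_0,C_N>0$, depending only on $N$, with the following property. Let $0<\eps\le\eps_0$, $T\geq1$ and $w>0$. Let $I\subset[w,\infty)$ be a closed interval of length $w$, and $I^+$ its closed $2\eps w$-neighbourhood. Then there are $\phi\in C^{1,1}(\Omega)$ supported in $\{d\in I^+\}$ and a compact set $E\subset\{d\in I^+\}$ such that
\begin{gather*}
0\le\phi\le(1+C_N\eps)T,\qquad \phi\geq(1-C_N\eps)T\ \text{ where }\ {\rm dist}\,(x,E)\le\eps^8w/T,\\
\one_I(d)-C_N\eps^{-13}T^3\one_E\le w^2\Delta\phi\le(1+C_N\eps)\one_{I^+}(d)\quad\text{a.e.}
\end{gather*}
\end{lemma}

\begin{proof}
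By scaling, take $w=1$. Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$, and put $q=\eps^{2N}(1-\sqrt N\eps)^{-N}$. Define $\varrho$ by $q\Gamma(\varrho)=T$. For small $\eps$,
\[c\,\eps^6/T\le\varrho\le\eps^2/4.\]
Let $\chi$ and $\widetilde\chi$ be the uniform probability densities on the ball $\{|x|<\eps\}$ and the shell $\{(1-\eps)\varrho<|x|<\varrho\}$, respectively. By Newton's theorem, $\psi=\Gamma*(\widetilde\chi-\chi)$ vanishes for $|x|\geq\eps$, and
\begin{gather*}
\psi(x)\geq\Gamma((1+\eps)\varrho)-C\eps^{2-N}>0\quad\text{for }|x|\le(1+\eps)\varrho,\\
0\le\psi(x)\le\Gamma(\max\{|x|,(1-\eps)\varrho\})\quad\text{for all }x.
\end{gather*}

Let $x_i$ be the points of $\eps^2\mathbb Z^N$ at distance less than $\eps$ from $\{x\in\Omega:d(x)\in I\}$. Set
\[\phi=q\sum_i\psi(\cdot-x_i),\qquad E=\bigcup_i\overline B_\varrho(x_i).\]
The lower bound for $\phi$ is immediate, since $\eps^8/T\le\eps\varrho$. For the upper bound, at most one $x_i$ satisfies $|x-x_i|<\eps^2/2$. The others contribute at most $C\int_{|y|<2\eps}|y|^{2-N}dy\le C\eps^2$.

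Finally, $\Delta\phi=q\sum_i\chi(\cdot-x_i)-q\sum_i\widetilde\chi(\cdot-x_i)$. A ball $B$ of radius $\eps$ contains between $(1-\sqrt N\eps)^N|B|\eps^{-2N}$ and $(1+\sqrt N\eps)^N|B|\eps^{-2N}$ lattice points. Hence the first sum lies between $\one_I(d)$ and $(1+C\eps)\one_{I^+}(d)$. The second is supported in $E$ and is at most $Cq/(\eps\varrho^N)\le CT/(\eps\varrho^2)\le C\eps^{-13}T^3$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{Proof of (i)}
Existence is given by Lemma~\ref{ex}. Suppose that $u,v$ are large solutions and that $z=u/v$ has supremum $z^*\in(1,\infty]$.

\emph{Step 1: linearisation.} By (\ref{quot}), ${\rm div}(v^2\nabla z)=buv(g(u)-g(v))$. If $z^*$ were attained, the strong maximum principle would give $z\equiv z^*$, and so $b\equiv0$. Thus $z^*$ is not attained.

Fix $\lambda_0\in(1,z^*)$. By $(A_2)$ and Lemma~\ref{apr}, there are $\theta\in(0,1)$ and $C_1\geq1$ such that, for small $\delta$,
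\[g(v)\le(1-\theta)g(\lambda_0v),\quad m(d)\le C_1v,\quad u\le C_1M(d)\qquad\text{in }\{d\le\delta\}.\]
Choose $\lambda\in(\lambda_0,z^*)$ larger than $\max_{d\geq\delta}z$. Then $D=\{z>\lambda\}$ is a nonempty open subset of $\{d<\delta\}$. Put
\[W=b\,g(u),\qquad\cA=L-W,\qquad\omega=(u-\lambda v)/(2C_1).\]
In $D$ we have
\begin{equation}\label{lin}
\cA u=0,\qquad\cA v\le-\theta Wv,\qquad\cA\omega\geq0,\qquad0<\omega\le\tfrac12M(d),
\end{equation}
and $\omega=0$ on $\partial D\cap\Omega$. Since $u>0$ solves $\cA u=0$, the maximum principle holds for $\cA$ in relatively compact open subsets of $\Omega$.

For $0<t\le\delta$, let $\ell_t=\kappa^{-1}(e^{\kappa(t-d)}-1)_+$. For small $\delta$, we have $(t-d)_+\le\ell_t\le2(t-d)_+$, and $L\ell_t\geq0$ by (\ref{rad}). Taylor's formula gives
\begin{equation}\label{Y0}
Y_0:=\int_0^\delta\ell_t\,m''(t)\,dt\le2m(d)\le2C_1v\quad\text{in }D.
\end{equation}

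\emph{Step 2: the integral converges.} Fix $\sigma\in(0,\delta)$. By continuity of $\gamma$ and compactness, there is a step function $s(t)\in(0,t)$ on $[\sigma,\delta]$ such that
\[t-s(t)>\tfrac12\gamma(t)M(s(t)).\]
By (\ref{lin}), $\gamma(t)\omega<\ell_t$ on $D\cap\{d=s(t)\}$. Define on $D$
\[y_t=\begin{cases}\max\{\gamma(t)\omega,\ell_t\}&\text{if }d>s(t),\\ \ell_t&\text{if }d\le s(t).\end{cases}\]
Both $\gamma(t)\omega$ and $\ell_t$ satisfy $\cA y\geq-W\ell_t$, and hence so does $y_t$. Let $Y=\int_\sigma^\delta y_t\,m''(t)\,dt$ and $C_2=2C_1/\theta$. By (\ref{lin}) and (\ref{Y0}),
\[\cA Y\geq-WY_0\geq\cA(C_2v)\quad\text{in }D.\]
On $\partial D\cap\Omega$, and where $d\le\min_t s(t)$, we have $Y\le Y_0\le C_2v$. The maximum principle yields $Y\le C_2v$ in $D$. At a fixed $x_0\in D$, for $\sigma<d(x_0)$, this gives
\[\omega(x_0)\int_\sigma^{d(x_0)}\gamma(t)m''(t)\,dt\le C_2v(x_0).\]
Letting $\sigma\to0$, we get $\cI<\infty$, a contradiction. Thus $u\le v$, and $u=v$ by symmetry. \qed

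\subsection*{Proof of (ii)}
The functions constructed below do not depend on $a$. Only the neighbourhood of $\partial\Omega$ in which the differential inequalities hold does. Sums over $j$ start from a sufficiently large index.

\emph{Step 1: the layers.} Take the sequences of Lemma~\ref{disc}. By (\ref{d3}) and (\ref{dual}),
\[\sum_jc_j\gamma(t_j)=\int_0\sum_jc_j(t_j-s)_+\,d\gamma'(s)\le18\int_0m\,d\gamma'<\infty .\]
Choose a summable sequence $\beta_j\geq j^{-2}$ with $c_j\gamma(t_j)=o(\beta_j)$. Put
\[\eps_j=\sum_{i\geq1}(2/3)^{|i-j|}\beta_i,\qquad\sigma_j=c_j/\eps_j,\qquad w_j=\eps_jr_j.\]
Then $\sigma_jw_j=m_j$, and
\begin{equation}\label{eps}
\sum_j\eps_j<\infty,\qquad\eps_j\geq j^{-2}\geq n_j^{-2},\qquad\frac23\le\frac{\eps_{j+1}}{\eps_j}\le\frac32,\qquad\sigma_j\gamma(t_j)\to0.
\end{equation}
Both $\sigma_j$ and $m_j/\eps_j$ grow by a factor of at least $4/3$ at each step. Set
\[S_j=[t_j,t_j+4w_j],\quad I_j=[t_j+w_j,t_j+2w_j],\quad J_j=[t_j+3w_j,t_j+4w_j].\]
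By (\ref{d1}), $t_{j-1}-t_j\geq r_j/8$. So $S_j$ lies in the left half of $[t_j,t_{j-1}]$ for large $j$.

\emph{Step 2: a function of the distance.} Define
\[h=\sum_j\frac{m_j}{w_j^2}\one_{I_j},\qquad p(t)=\int_t^\infty e^{\kappa(t-s)}h(s)\,ds,\qquad P(t)=\int_t^\infty p(s)\,ds.\]
Then $P''+\kappa|P'|=h$ and $\int_{I_j}h=\sigma_j$. We may assume that $\frac12\int_t^\infty h\le p(t)\le\int_t^\infty h$. In particular, $p(s)\le2p(t)$ for $s\geq t$. Since $p(0^+)=\infty$, it follows that $P=o(p)$ at $0$.

We have $p\geq\sigma_j/2$ on $(0,t_j]$, and $p\le4\sigma_j$ to the right of $S_{j+1}$. Hence $P$ varies by at most $16m_j$ on $S_j$, and (\ref{d1}) gives $P(t_{j+1})-P(t_j)\asymp m_{j+1}/\eps_{j+1}$. Thus, for large $j$,
\begin{equation}\label{P}
P(t_j)\asymp m_j/\eps_j,\qquad P(t_j)-16m_j\le P\le P(t_j)\ \text{ on }S_j.
\end{equation}
For $t\in[t_{j+1},t_j]$, the same bounds give
\[P(t)\le C\sigma_{j-1}(t_{j-1}-t)+C\sigma_j(t_j-t)\le C\big(\sigma_{j-1}\gamma(t_{j-1})+\sigma_j\gamma(t_j)\big)M(t).\]
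Therefore $P=o(M)$ at $0$.

We claim that, for every constant $A\geq1$,
\begin{equation}\label{soft}
k_1f(AP)\le\frac{p^2}{P\log^2P}\quad\text{for small }t.
\end{equation}
Indeed, let $\tau=P(t)/(4p(t))$, which tends to $0$. Then $P(t+\tau)\geq P(t)/2$, so $M(t+\tau)\geq\Lambda^3AP(t)$ for small $t$. By $(A_3)$ and (\ref{ko}),
\[k_1f(AP)\log^3P\le k_1f(\Lambda^3AP)\le CAP\tau^{-2}=16CAp^2/P,\]
which proves (\ref{soft}).

\emph{Step 3: the supersolution.} Let $K>0$ be a constant, fixed below. For large $j$, apply Lemma~\ref{corr} with $\eps_j$, $w_j$, $I_j$ and $T_j=P(t_j)/m_j-K$. By (\ref{P}), $1\le T_j\le C/\eps_j$. Let $E_j$ be the resulting set, and $\phi_j$ the resulting function multiplied by $m_j$. Put
\[\chi_j(x)=\big(1-T_j\,{\rm dist}\,(x,E_j)/(\eps_j^8w_j)\big)_+ ,\]
which is supported in $\{d\in S_j\}$. With $C_3$ independent of $j$ and $K$,
\begin{equation}\label{phi}
\phi_j\le P(t_j)-(K-C_3)m_j,\qquad\phi_j\geq P(t_j)-(K+C_3)m_j\ \text{ where }\chi_j>0.
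\end{equation}
Fix $K=16+C_3+2\Lambda^{41}$ and define
\begin{equation}\label{b}
b=k_1(d)+\big(k_2(d)-k_1(d)\big)\sum_j\eps_j\chi_j,\qquad\overline u=P(d)-\sum_j\phi_j .
\end{equation}
Since $\eps_j\to0$, $b$ extends continuously to $\overline\Omega$. Moreover, $k_1(d)\le b\le k_2(d)$, and $b\geq\eps_jk_2(t_j)$ on $E_j$.

By (\ref{P}) and (\ref{phi}), $\overline u\geq2\Lambda^{41}m_j$ where $d\in S_j$. Outside the layers, $\overline u=P(d)$. So $\overline u\to\infty$ at $\partial\Omega$. Near $\partial\Omega$ we have $a\overline u\le|a|P\le p$, and hence
\[L\overline u\le h(d)-\sum_j\Delta\phi_j\le C\sum_j\eps_j^{-18}m_jr_j^{-2}\one_{E_j}.\]
On $E_j$, for large $j$, we use (\ref{d2}), (\ref{eps}) and then $(A_3)$ to get
\[L\overline u\le C\eps_jn_j^{40}k_2(t_j)f(2m_j)\le\eps_jk_2(t_j)f(2\Lambda^{41}m_j)\le bf(\overline u).\]
Thus $\overline u$ is a supersolution near $\partial\Omega$.

\emph{Step 4: the subsolution.} We seek a function which is about twice as large as $\overline u$ between the layers, but negative wherever some $\chi_j>0$. For a constant $K_1>0$, put
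\[\zeta=4\kappa+\frac p{P\log^2P}+K_1\sum_j\frac{\eps_j}{w_j}\one_{J_j},\qquad Z(t)=2-\int_0^t\zeta(s)\,ds.\]
The function $\zeta$ is integrable near $0$, because $\sum\eps_j<\infty$. So $1\le Z\le2$ on some interval $(0,\delta_1]$. Let $H_1(t)=\int_t^{\delta_1}Zp\,ds$. Then $H_1\le ZP$, $H_1\sim2P$ at $0$, and
\begin{equation}\label{H1}
H_1''-\kappa|H_1'|=Zh+(\zeta-2\kappa Z)p\geq Zh+\frac{p^2}{P\log^2P}.
\end{equation}

To absorb the error in Lemma~\ref{corr}, set
\[h_2=2\sum_j\frac{m_j}{w_j^2}\big[(1+C_N\eps_j)\one_{I_j^+}-\one_{I_j}\big],\qquad H_2(t)=\int_t^\infty\frac{e^{\kappa(s-t)}-1}\kappa\,h_2(s)\,ds.\]
Then $H_2''-\kappa|H_2'|=h_2$ and $\int_{S_j}h_2\le Cc_j$. By (\ref{d1}) and (\ref{d3}),
\[H_2\le C\sum_{i\le j}c_i(t_i+4w_i-t_j)\le Cm_j\quad\text{on }S_j.\]
Between $S_{j+1}$ and $S_j$ we have $|H_2'|\le Cc_j\le Cp$. Consequently $H=H_1+H_2$ satisfies $H\le AP$ near $0$, for some constant $A\geq2$.

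Put $Z_j=Z(t_j+3w_j)$. Then $Z\geq Z_j$ on $I_j$, and $Z(t_j+4w_j)\le Z_j-K_1\eps_j$. On $S_j$, for large $j$, (\ref{P}) gives
\[H\le H_1(t_j+4w_j)+Cm_j\le Z_jP(t_j)-(cK_1-C)m_j,\]
where $c,C$ do not depend on $K_1$. Fix $K_1$ so large that
\begin{equation}\label{H}
H<Z_j\big(P(t_j)-2Km_j\big)\quad\text{on }S_j,
\end{equation}
and define
\[\underline u=H(d)-\sum_jZ_j\phi_j .\]
By (\ref{phi}) and (\ref{H}), $\underline u<0$ where $\chi_j>0$. Hence $b=k_1(d)$ on $\{\underline u>0\}$ near $\partial\Omega$. Also $H\le Z_jP$ on $S_j$, so $\underline u\le2\overline u$ in the layers. Therefore $\underline u\le A\overline u$ everywhere near $\partial\Omega$.

Where $\underline u>0$ and $d$ is small, we have $|a|\underline u\le|a|AP\le p\le|H'|$. Lemma~\ref{corr} gives $\sum_jZ_j\Delta\phi_j\le Zh+h_2$. So, by (\ref{H1}),
\begin{equation}\label{sub}
L\underline u\geq H''-\kappa|H'|-\sum_jZ_j\Delta\phi_j\geq\frac{p^2}{P\log^2P}.
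\end{equation}

\emph{Step 5: conclusion.} Let $\xi\geq1$. By (\ref{sub}), (\ref{soft}) with $\xi A$ in place of $A$, and Kato's inequality, $\xi\underline u_+$ is a subsolution near $\partial\Omega$. It lies below $\xi A\overline u$, which is a supersolution by $(A_1)$. Lemma~\ref{ex} provides a large solution $U_\xi$ with $\xi\underline u_+-C\le U_\xi\le\xi A\overline u+C$ near $\partial\Omega$. All the $\phi_i$ vanish on $\{d=t_j\}$, so there
\[2\xi-o(1)\le U_\xi/P(t_j)\le A\xi+o(1)\qquad(j\to\infty).\]
The values $\xi=1,A,A^2,\dots$ therefore give distinct large solutions. \qed

\subsection*{Proof of (iii)}
If $\cI<\infty$, then for every small $\delta$, as $s\to0$,
\[m(s)=O(1)+\int_s^\delta(t-s)m''(t)\,dt\le O(1)+M(s)\int_0^\delta\gamma\,m''\,dt.\]
Hence $m=o(M)$, which proves the first assertion. If $f$ is rapidly varying, Lemma~\ref{apr} applies with every $\lambda>1$, and $u_a\sim m(d)$ follows.

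Suppose also that $k_2$ is doubling. By (\ref{ko}), $g(m(t))\le C/(t^2k_2(t))$, so $m\le(1+o(1))\Psi_{k_2}$. For the converse, note that $m(t/2)$ is a profile of $k_2(t/2)/4\asymp k_2(t)$. By Lemma~\ref{apr}, a large solution with weight $k_2(d)$ is asymptotic to both $m(d)$ and $m(d/2)$. Thus $m(t/2)\sim m(t)$, and $t|m'(t)|=o(m(t))$ by convexity. Given $\lambda>1$, apply Taylor's formula between $t$ and the point where $m$ equals $\lambda m(t)$. This gives
\[(\lambda-1)m(t)\le t|m'(t)|+t^2k_2(t)\,\lambda m(t)\,g(\lambda m(t)).\]
So $g(\lambda m(t))\geq c_\lambda/(t^2k_2(t))$ for small $t$, whence $\lambda m\geq(1-o(1))\Psi_{k_2}$. Let $\lambda\to1$. \qed

\section{Proofs of Corollary~\ref{expl} and Proposition~\ref{opt}}

\begin{proof}[Proof of Corollary~\ref{expl}]
(a) By (\ref{two}), $m\asymp\Psi_{k_2}$ and $m(t/2)\asymp m(t)$. By Tonelli's theorem, the integrals $\int_0m\,d(1/M)$ and $\int_0|dm|/M$ converge together. Their convergence is therefore preserved if $m$ is replaced by a smaller, or $M$ by a larger, decreasing function. Since $m(t/2)\asymp m(t)$, it is also unaffected if $M(t)$ is replaced by $M(ct)$. By (\ref{two}), it is equivalent to the convergence of $\int_0|d\Psi_{k_2}|/\Psi_{k_1}$. Finally, the convex function $G(t)=\int_0^tds/M(s)$ satisfies $G(t/2)\le\gamma(t)\le G(t)$, and we conclude by (\ref{dual}).

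(b) Here $(A_3)$ holds and $g^{-1}(s)\asymp\log s$. Weights are bounded, so the equivalence follows from (a) and Theorem~\ref{main}, with $k_1=k$ near $0$ and $k_2$ constant.

It remains to produce a Lipschitz weight when (\ref{exptest}) fails. Integrating over $(t,\sqrt t)$, we see that $|\log(tk(t))|/|\log t|\to\infty$. In particular $k(t)=O(t^3)$. Near $0$, take $k_1(t)=t^{-1}\int_t^{2t}k(s)\,ds$ and $k_2(t)=t^2$. Then $k_1$ is Lipschitz and $k(t)\le k_1(t)\le k(2t)\le k_2(t)$, so $\cI<\infty$ by (a). From (\ref{d3}) at $t_j/2$ we get $t_j\le Cr_j$, while $2^j\le m_j\le C|\log t_j|$. Hence
\[d^2|\nabla\chi_j|\le Ct_j^2\eps_j^{-10}/r_j\le Cj^{20}t_j\to0,\]
and the weight (\ref{b}) is Lipschitz on $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{opt}]
For small $t$, put
\[\mu=\Psi_{k_2}=g^{-1}(t^{-2}),\qquad A=\log\mu\,(\log\log\mu)^2,\qquad k_1=\frac{g(\mu)}{g(A\mu)},\qquad Q=\mu\log\mu .\]
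Since $\log g(e^s)$ is convex and increasing for large $s$, the function $k_1$ is nondecreasing near $0$; we extend it by a constant. We have $\Psi_{k_1}=A\mu$, so $\cI<\infty$ by Corollary~\ref{expl}(a). As $\beta<1$,
\[f(A\mu)/f(Q)\le\exp\big(4(\log\log\mu)^\beta\log\log\log\mu\big)\le A\quad\text{for small }t.\]
Moreover, $k_1f(A\mu)=Af(\mu)$, and $m''=m\,g(m)\le Cf(\mu)$ by (\ref{ko}) and (\ref{two}). Therefore
\begin{equation}\label{Q}
k_1f(s)\geq k_1f(Q)(s/Q)^4\geq c\,m''\,(s/Q)^4\qquad\text{for }s\geq Q.
\end{equation}

Suppose that uniqueness fails for a weight satisfying $(B)$. We keep the notation of Step~1 in the proof of Theorem~\ref{main}(i), which did not use $\cI=\infty$. By (\ref{rad}), $LY_0\geq m''(d)$. By (\ref{lin}) and (\ref{Y0}), the function $\widetilde v=v-\theta Y_0/(4C_1)$ satisfies
\[v/2\le\widetilde v\le v,\qquad\cA\widetilde v\le-c\,(Wv+m'')\quad\text{in }D.\]
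Let $S=\sqrt{u\widetilde v}$. We use the concavity of the geometric mean, the relations $Wv=bf(u)/z$ and $z\geq1$, and then (\ref{Q}), to obtain
\begin{equation}\label{S}
\begin{aligned}
\cA S\le\tfrac12\sqrt{u/\widetilde v}\;\cA\widetilde v
&\le-c\sqrt z\,\big(bf(u)/z+m''\big)\\
&\le-c\big(m''+\sqrt{bf(u)m''}\,\big)\le-c\,m''\big(1+u^2/Q^2\big).
\end{aligned}
\end{equation}
Here $m''$ and $Q$ are evaluated at $d$.

The function $\psi(r)=(2-r)_+^3(r-1)^{-2}$ satisfies $|\psi''|+|\psi'|+\psi\le C(1+\psi^2)$ for $r>1$. For large $n$, define on $D$
\[\omega_n=\big(\omega-Q(2^{-n})\psi(2^nd)\big)_+\ \text{ if }d>2^{-n},\qquad\omega_n=0\ \text{ otherwise}.\]
Where $\omega_n>0$, we have $\psi(2^nd)\le u/Q(d)$. Put $\eta_n=4^{-n}m''(2^{1-n})/Q(2^{-n})$. Since $m''=f(m)$ is decreasing, Kato's inequality gives
\[\cA(\eta_n\omega_n)\geq-C\,m''\big(1+u^2/Q^2\big)\one_{\{2^{-n}<d<2^{1-n}\}}.\]
By (\ref{S}) and the maximum principle, every finite sum $\sum\eta_n\omega_n$ is at most $CS$ in $D$, with the same $C$. At a fixed $x_0\in D$, we have $\omega_n(x_0)=\omega(x_0)>0$ for large $n$. So $\sum\eta_n<\infty$.

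Since $m''$ is decreasing and $Q(t/2)\asymp Q(t)$, it follows that $\int_0t\,m''/Q\,dt<\infty$. As $t/Q(t)\geq\int_0^tds/Q(s)$, Tonelli's theorem gives $\int_0|m'|/Q\,dt<\infty$. This is impossible, because $Q\asymp m\log m$.
\end{proof}

\end{document}
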